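# The sharp rate of convergence of random quadrangulations to the UIPQ, in every genus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal Q_{n,g}$ be the set of rooted bipartite quadrangulations with $n$ faces on the orientable surface of genus $g$. For $n\ge\max(1,2g)$, let $Q_{n,g}$ be uniform in this set. The ball $B_R(Q)$ is the rooted map formed by the edges having an endpoint at distance less than $R$ from the root vertex. Write $\mu^R_{n,g}$ for the law of $B_R(Q_{n,g})$, and $\mu^R_\infty$ for the law of the ball in the uniform infinite planar quadrangulation (UIPQ) $Q_\infty$.

### Previous results

* The main theorem of Krikun [K] states that $\mu^R_{n,0}\to\mu^R_\infty$ for fixed $R$. See also [AS, CD, Me].
* Curien and Le Gall [CL] proved that the total variation distance between $\mu^R_{n,0}$ and $\mu^R_\infty$ still tends to $0$ when $R=o(n^{1/4})$.
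* Budzinski and Louf [BL1, BL2] found the local limit when $g/n\to\theta\in[0,1/2)$. In particular, $\mu^R_{n,g}\to\mu^R_\infty$ for fixed $R$ when $g=o(n)$. For triangulations, further qualitative extensions are in [Bz, Li].

To my knowledge, the order of the error was not known even on the sphere, and no coupling at the scale $(n/g)^{1/4}$ was known for unbounded genus.

### New results

Throughout, $\|\cdot\|$ is the $\ell^1$ norm. All constants, including those in $O(\cdot)$ and $\asymp$, are absolute.

**Theorem 1 (first-order expansion).** There are signed measures $\nu^R$, independent of $n$ and $g$, with $\|\nu^R\|\asymp R^4$, such that for all $n,g$ and $R\ge1$,
$$\Big\|\mu^R_{n,g}-\mu^R_\infty-\frac{g-1}{n}\,\nu^R\Big\|\le C\Big(\frac{(g+1)R^4}{n}\Big)^{3/2}.$$
Explicitly, let $P$ and $V$ be the half-perimeter and number of faces of the peeling hull $e_{\tau_{R+1}}$ of the UIPQ, defined in §2.3. Then
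$$\nu^R(\cdot)=\mathbb E\Big[\Big(\tfrac14(P-1)(P+8)-\tfrac52V\Big)\mathbf 1\{B_R(Q_\infty)\in\cdot\}\Big].$$

**Theorem 2 (sharp rate).** For all $n,g$ and $R\ge1$,
$$\|\mu^R_{n,g}-\mu^R_\infty\|\asymp\min\Big\{1,\ \frac{|g-1|R^4}{n}+\frac{R^6}{n^{3/2}}\Big\}.$$

Thus the balls can be coupled with probability tending to one if and only if $R=o((n/(g+1))^{1/4})$. Also, the torus converges to the UIPQ strictly faster than the sphere does. Krikun's ball of radius $R$ determines $B_R$ and is determined by $B_{R+2}$, so Theorem 2 also holds with his definition.

**Corollary 3.** (a) Uniformly in $n$ and $g$,
$$\frac{|\mathcal Q_{n-1,g}|}{|\mathcal Q_{n,g}|}=\frac1{12}\Big(1-\frac{5(g-1)}{2n}\Big)+O\Big(\Big(\frac{g+1}n\Big)^{3/2}\Big).$$
(b) If $1\ll k_n\ll(n/(g_n+1))^{1/4}$, then $Q_{n,g_n}$ with distances divided by $k_n$ converges in law to the Brownian plane in the local Gromov–Hausdorff topology.

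### Method

As in [AS, K], we express probabilities as ratios of numbers of maps. We estimate these ratios by reading Tutte's equation in genus $g$ as the harmonicity equation of the UIPQ peeling chain, plus a small source term. A regularity estimate, uniform in the genus, lets us solve this equation to second order.

Two ideas come from [BL1, Lo]: using an integrable recurrence to bound the topological terms, and using the inverse root degree to identify a parameter.

## 2. Standard tools

### 2.1 Enumeration

Let $\mathbf p=(p_1,\dots,p_b)$ with $b\in\{1,2\}$, and let $|\mathbf p|=\sum p_i$. Let $w_h(m;\mathbf p)$ count connected, properly bicoloured maps of genus $h$ with $m$ quadrangles and $b$ numbered boundary faces of degrees $2p_i$. Each boundary is rooted at a white corner. Boundaries need not be simple or disjoint. Put $w_h(m;0)=\mathbf 1_{h=m=0}$ and $|\mathcal Q_{0,0}|=1$. Counts with negative arguments vanish. Define
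$$H_p=2^{p-2}p\binom{2p}p\asymp 8^p\sqrt p,\qquad f_h(m;\mathbf p)=\frac{w_h(m;\mathbf p)}{12^m\prod_iH_{p_i}},\qquad a_h(m)=\frac{|\mathcal Q_{m,h}|}{12^m}.$$
Collapsing digons gives $f_h(m;1)=a_h(m)$ and $f_h(m;1,1)=(2m+1)a_h(m)$. For $q\ge3$,
$$\sum_{k=1}^{q-2}H_kH_{q-1-k}/H_q\asymp q^{3/2}.\tag{1}$$

Deleting the root edge gives Tutte's equation
$$w_g(m;q)=w_g(m-1;q+1)+\sum_{p_1+p_2=q-1}\Big[w_{g-1}(m;p_1,p_2)+\sum_{j,k}w_j(k;p_1)\,w_{g-j}(m-k;p_2)\Big].\tag{2}$$
Here $p_i\ge0$, and the two-boundary term is present only if $p_1,p_2\ge1$.

Put $\rho=\sqrt{1-12x}$ and $T=2/(1+\rho)$, so that $T=1+3xT^2$. Let $W=\sum w_0(m;p)x^my^p$. We use the classical planar formulas (see [BG, Cu]):
$$a_0(m)=\frac{2\,(2m)!}{4^m\,m!\,(m+2)!},\qquad f_0(m;p)=a_0(m)\prod_{j=1}^{p-1}\frac{2m+j}{2m+2j+4},\tag{3}$$
$$1-x/y-2yW=(1-2xT-x/y)\sqrt{1-4Ty}.\tag{4}$$
In particular $a_0(m)\asymp(m+1)^{-5/2}$ and $\sum_m(2m+1)a_0(m)=4$.

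### 2.2 Mobiles

A map counted by $w_h(m;\mathbf p)$ has $J_m=m+|\mathbf p|+2-2h-b$ vertices. By [BDG, CMS, Ch], such maps with an extra marked vertex correspond two-to-one to *mobiles*. These are one-face maps of genus $h$ with the following structure.

* There are $b$ special vertices, of degrees $p_i$, each with a marked incident edge.
* All other vertices carry integer labels, up to a global shift.
* The neighbours of a special vertex are labelled, and their labels drop by at most $1$ at each step around it.
* There are $m$ further *ordinary* edges, each joining vertices whose labels differ by at most $1$.

The series of labelled plane trees is $T$, and $[x^i]T^s=3^i\frac{s}{2i+s}\binom{2i+s}i$.

For a disc ($h=0$, $\mathbf p=(k)$), the mobile consists of $k$ labelled trees whose roots are boundary vertices of the map. This gives
$$\sum_m(m+k+1)\,w_0(m;k)\,x^m=\binom{2k}kT^k.\tag{5}$$
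We need two standard facts about these trees. If a tree has label range at most $d$, its vertices are within map distance $2d+2$ of its root. The label range of a uniform labelled tree with $m$ edges has eighth moment $O(m^2)$ [CS].

### 2.3 Peeling

We use Budd's filled-in peeling exploration $(e_t)$ of $Q_\infty$ [Bu, Cu]. The map $e_0$ is the root edge. Each $e_t$ is planar, with $V_t$ quadrangles and one simple hole of degree $2P_t$.

A step peels an edge of the hole. It either reveals a new quadrangle, or glues that edge to another edge of the hole and fills in the finite disc cut off. The process $(P_t,V_t)$ is a Markov chain started at $(1,0)$. Given $P_t=q$, the pair $(P_{t+1},V_{t+1}-V_t)$ equals
$$\begin{aligned}&(q+1,\,1)&&\text{with probability }H_{q+1}/(12H_q),\\ &(q-1-k,\,m)&&\text{with probability }2\cdot12^{-m}w_0(m;k)H_{q-1-k}/H_q,\quad 0\le k\le q-2.\end{aligned}\tag{6}$$
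Given $k$ and $m$, the disc is uniform. We write $\mathbb P_q,\mathbb E_q$ for the chain started at $(q,0)$.

We always peel an edge incident to a hole vertex closest to the root in $e_t$, breaking ties deterministically. Let $\tau_r$ be the first time all hole vertices are at distance at least $r$. Let $\sigma_p$ be the first time $P_t=p$, and put $U_p=V_{\sigma_p}$.

Write $K\subset Q$ if $Q$ is obtained by filling the hole of $K$. Let $K$ be a possible value of $e_{\tau_r}$, with $v$ quadrangles and half-perimeter $p$. Then $\{e_{\tau_r}=K\}=\{K\subset Q_\infty\}$, and this event has probability $12^{-v}H_p$. Counting fillings gives
$$\mathbb P(K\subset Q_{n,g})=\mathbb P(e_{\tau_r}=K)\,\frac{f_g(n-v;p)}{a_g(n)}.\tag{7}$$
If $K\subset Q$, then $K$ determines $B_{r-1}(Q)$. Conversely, let $\operatorname{rad}K$ be the largest distance from the root in $K$. If $\operatorname{rad}K<R$, then $B_R(Q)$ determines whether $K\subset Q$.

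## 3. Estimates for the peeling chain

By (1), (3) and (6), for $m\ge1$,
$$\mathbb P_q(V_1=m)\le Cq^{3/2}m^{-5/2},\tag{8}$$
with a matching lower bound when $q\ge3$ and $m\ge q^2$. By (5) and the inequality $H_{q-1-k}\le8^{-k-1}H_q$, we also have $\mathbb E_qV_1\le C\sqrt q$.

Put $u_i(q)=[z^q]\,z(1-z)^{-i-3/2}$, so that $H_q=8^{q-1}u_0(q)$. By (6), $P$ jumps from $q$ to $q+j$ with probability $\omega_ju_0(q+j)/u_0(q)$, where (4) gives
$$\sum_j\omega_jz^{-j}=\frac2{3z}+\frac z4W\Big(\frac1{12},\frac z8\Big)=1+\frac2{3z}(1-z)^{3/2}.$$
So for $i=2,3,4$, the function $G_i=u_i/u_0$ satisfies $G_i(q)\asymp q^i$ and
$$\mathbb E_qG_i(P_1)-G_i(q)=\frac2{3u_0(q)}\binom{q+i-1}{i-1}\asymp q^{i-3/2}.\tag{9}$$
Write $I_\alpha(\tau)=\sum_{t<\tau}P_t^\alpha$.

**Lemma 4.** (a) $\mathbb EI_{3/2}(\sigma_p)\le Cp^3$ and $\mathbb P(U_p>u)\le Cp^3u^{-3/2}$.

(b) For $r\ge1$, the time $\tau_r$ has all moments, $\mathbb EP_{\tau_r}^4\le Cr^8$, and $\mathbb P(V_{\tau_r}>u)\le Cr^6u^{-3/2}$.

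*Proof.* We first show that for a stopping time $\tau$,
$$\mathbb EI_{1/2}(\tau)^2\le Cs^4\ \text{ and }\ \mathbb EI_{3/2}(\tau)\le Cs^3\quad\Longrightarrow\quad\mathbb P(V_\tau>u)\le C's^3u^{-3/2}.\tag{10}$$
We may assume $u\ge s^2$. By (8), some increment of $V$ before $\tau$ exceeds $u$ with probability at most $Cs^3u^{-3/2}$. The sum of the other increments is a martingale of variance at most $Cs^3u^{1/2}$, plus a compensator bounded by $CI_{1/2}(\tau)$. Chebyshev's inequality proves (10).

(a) Upward jumps of $P$ have size one. So (9) gives $\mathbb E_qI_{i-3/2}(\sigma_p)\le Cp^i$ for every $q\le p$. The case $i=2$ and the Markov property give $\mathbb EI_{1/2}(\sigma_p)^2\le Cp^4$. Apply (10) with $s=p$.

(b) Between $\tau_r$ and $\tau_{r+1}$, the number of hole vertices at distance $r$ cannot increase, because a path from the root to the new hole must first meet the old one. At time $\tau_r$ this number is at most $P_{\tau_r}$, by parity.

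If $P_t=q\ge2$, then with probability $H_{q-1}/H_q\ge1/12$ the two hole edges at the selected vertex are glued, which removes that vertex from the hole. If $P_t=1$, then $P_{t+1}=2$. So, given the past, $D=\tau_{r+1}-\tau_r$ is dominated by twice a sum of $P_{\tau_r}$ independent geometric variables of parameter $1/12$. During this interval $P_t\le P_{\tau_r}+D$.

By induction, all moments of $\tau_r$ are finite. Moreover, for fixed $\alpha>0$ and $k\ge1$,
$$\mathbb E\big(I_\alpha(\tau_{r+1})-I_\alpha(\tau_r)\big)^k\le C_{\alpha,k}\,\mathbb EP_{\tau_r}^{(\alpha+1)k}.\tag{11}$$
By (9) and (11), $y_r=\mathbb EG_4(P_{\tau_r})$ satisfies $y_{r+1}\le y_r+Cy_r^{7/8}$. Hence $y_r\le C(r+1)^8$. Now (11) and Minkowski's inequality give the hypotheses of (10) with $s=r^2$. ∎

Put $\psi(p)=\mathbb EU_p$, which is $O(p^2)$ by Lemma 4(a). For $q\le p$, the Markov property gives $\mathbb E_qV_{\sigma_p}=\psi(p)-\psi(q)$. Conditioning on the first step shows that
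$$M_t=\psi(P_t)-V_t$$
is a martingale with $M_0=0$. By Lemma 4(b), it is uniformly integrable up to time $\tau_r$, and
$$\|V_{\tau_r}\|_{L^{4/3}}+\|M_{\tau_r}\|_{L^{4/3}}\le Cr^4.\tag{12}$$
Optional stopping in (9) also gives
$$\mathbb EP_{\tau_r}^i\asymp1+\mathbb EI_{i-3/2}(\tau_r),\qquad i=2,3,4.\tag{13}$$

**Lemma 5.** For large $r$, we have $\mathbb EP_{\tau_r}^2\ge cr^4$ and $\mathbb E|M_{\tau_r}|\ge cr^4$. For all $A,r\ge1$, we have $\mathbb P(\operatorname{rad}e_{\tau_r}\ge Ar)\le CA^{-6}$.

*Proof.* We drop the index $\tau_r$. The expected number of vertices of $Q_\infty$ at distance less than $r$ is at least $cr^4$ ([K, Corollary 1], or [CD, Me]). Thus $\mathbb E\psi(P)=\mathbb EV\ge cr^4$, which proves the first claim.

By Jensen's inequality and (13), $\mathbb EI_{3/2}\asymp r^6$, while $\mathbb EI_{1/2}\le Cr^4$ and $\mathbb EI_{5/2}\le Cr^8$. Let $u=\lambda r^4$. For $\lambda$ and $r$ large, the lower bound in (8) gives
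$$\mathbb E[V;V>u]\ge cu^{-1/2}\,\mathbb E\sum_{t<\tau_r}P_t^{3/2}\mathbf 1_{3\le P_t\le\sqrt u}\ge cu^{-1/2}\,\mathbb E\big[I_{3/2}-2I_{1/2}-u^{-1/2}I_{5/2}\big]\ge c'\lambda^{-1/2}r^4.$$
By Cauchy–Schwarz, $\mathbb E[\psi(P);V>u]\le C\lambda^{-3/4}r^4$. Fixing $\lambda$ large proves the second claim.

For the third claim, note that every vertex lying on the hole at some time up to $\tau_r$ is within distance $r+1$ of the root. Call a disc *deep* if it has a vertex at distance more than $2d+2$ from its boundary. For every choice of marked vertex, the mobile of a deep disc contains a tree of label range more than $d$. If that tree has $m$ edges, the disc has at least $m$ vertices. So, with weight $1/12$ per quadrangle, the deep discs of half-perimeter $k$ have total weight at most
$$C\binom{2k}kk\,2^{k-1}\sum_{m\ge1}\frac{m^{-3/2}}m\min(1,m^2d^{-8})\le CH_kd^{-6}.$$
By (1) and (6), a deep disc is filled in before $\tau_r$ with probability at most $Cd^{-6}\,\mathbb EI_{3/2}\le Cr^6d^{-6}$. For $A\ge10$, take $d=Ar/4$. ∎

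## 4. Regularity in the number of faces

Put
$$\delta=\sqrt{(g+1)/n},\qquad L=\lfloor\delta^{-2}\rfloor\le n,\qquad\varphi(t)=\min(t,t^2).$$
In §§4–5 we assume $\delta\le\eta$. Here $\eta$ is a small absolute constant, which we decrease finitely many times.

In a mobile, repeatedly delete labelled leaves attached by ordinary edges. If the remaining *core* has $k$ ordinary edges, it has $s=2k+|\mathbf p|$ labelled corners. The mobile is recovered by inserting a labelled tree in each of these corners. Put $N_m=2m+|\mathbf p|$ and $\pi(N,s)=2^{-N}\binom N{(N-s)/2}$. The formula for $[x^i]T^s$ gives
$$f_h(m;\mathbf p)=\sum_s\gamma_s\,\frac{\pi(N_m,s)}{J_mN_m},\tag{14}$$
where the numbers $\gamma_s\ge0$ do not depend on $m$.

Replacing $m$ by $m-1$ multiplies the term of index $s$ by
$$\theta_m\Big(1-\frac{s^2}{N_m^2}\Big)_+,\qquad\theta_m=\frac{J_m}{J_m-1}\cdot\frac{N_m^2}{(N_m-1)(N_m-2)}.\tag{15}$$
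For $m\ge4h+4$ we have $\theta_m\le1+C/m$. Hence
$$f_h(m;\mathbf p)\le(m'/m)^C f_h(m';\mathbf p)\qquad\text{for }4h+4\le m\le m'.\tag{16}$$

**Lemma 6.** (a) $a_g(2n)\le C^{g+1}a_g(n)$.

(b) For all $h\ge1$ and $X\ge1$, we have $\sum_{m\le X}a_h(m)\le C^hX^{(5h-3)/2}$.

*Proof.* We use the scheme decomposition of [CMS]. For $\mathbf p=(1)$, the special edge simply marks a root corner. Suppressing the non-root vertices of degree two in the core leaves a *scheme*: a rooted one-face map whose non-root vertices have degree at least $3$. In genus $h\ge1$, Euler's formula shows that a scheme has at most $6h-1$ edges.

Give the edges of a scheme lengths $\ell=(\ell_e)$ with $\ell_e\ge1$, and put $k=\sum\ell_e$. The resulting core has $3^kZ(\ell)$ labellings. Here $Z(\ell)$ is the probability that independent uniform $\{-1,0,1\}$ increments sum to zero around each cycle. Summing over schemes and lengths,
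$$\sum_mJ_ma_h(m)(12x)^m=2T\sum Z(\ell)(T-1)^k,\qquad J_ma_h(m)=4\sum Z(\ell)\frac{2k+1}{2m+1}\pi(2m+1,2k+1).\tag{17}$$

(a) For $g=0$, use (3). For $g\ge1$, Fourier inversion writes $Z(\ell)$ as an average of $\prod_e\chi_e^{\ell_e}$, where $\chi_e=(1+2\cos\vartheta_e)/3\in[-1,1]$. Therefore, if $\ell'\ge\ell$ coordinatewise,
$$Z(\ell')\le Z(2\lfloor\ell/2\rfloor)\le3^{6g}Z(\ell).$$
The second inequality follows by forcing the extra increments to be zero.

To a nonzero term $\ell'$ of (17) at size $2n$, associate the term $\ell=\lceil\ell'/8\rceil$ at size $n$. This association is at most $8^{6g}$-to-one, and $k'/8\le k\le k'/8+6g\le n/2$. We have
$$\frac{\pi(2m+1,2k+1)}{\pi(2m+1,1)}=\prod_{i=1}^k\frac{m+1-i}{m+1+i}.$$
This product is at most $e^{-k'^2/(3n)}$ for $(2n,k')$, and at least $e^{-3k^2/n}$ for $(n,k)$. Since $3k^2\le k'^2/3+216g^2$, each term at size $2n$ is at most $C^g$ times its associated term. This proves (a).

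(b) The numbers $\epsilon_h(E)$ of rooted one-face maps with $E$ edges satisfy the Harer–Zagier recurrence (see [CC]):
$$(E+1)\epsilon_h(E)=(4E-2)\epsilon_h(E-1)+(E-1)(2E-1)(2E-3)\epsilon_{h-1}(E-2).$$
By induction $\epsilon_h(E)\le5^EE^{2h}$, so there are at most $C^hh^{2h}$ schemes.

Conditioning on the increments along a spanning tree gives $Z(\ell)\le C^h\prod\ell_e^{-1/2}$, with the product over the $2h$ edges outside the tree. Also
$$\sum_{j\ge1}(T-1)^j\le\rho^{-1},\qquad\sum_{j\ge1}j^{-1/2}(T-1)^j\le C\rho^{-1/2}.$$
So the series in (17) is at most $C^hh^{2h}\rho^{1-5h}$.

We may assume $X\ge2h$, since $a_h(m)=0$ for $m<2h$. Take $\rho^2=h/X$. Then $(12x)^m\ge4^{-h}$ for $m\le X$, which gives
$$\sum_{m\le X}J_ma_h(m)\le C^hX^{(5h-1)/2}.$$
Finally, $J_m\ge m/h$ for $m\ge2h$. Summing over dyadic ranges of $m$ proves (b). ∎

The next lemma turns a crude doubling bound into a second-order estimate.

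**Lemma 7.** Let $p\le n$, and suppose that $f_g(2n;p)\le C^{g+1}f_g(n;p)$. Then there is $\kappa_p=O(\delta^2)$ such that, for all integers $0\le v\le n/2$,
$$\frac{f_g(n-v;p)}{f_g(n;p)}=1-\kappa_pv+O(\varphi(v\delta^2)).$$

*Proof.* Let $\xi$ be a random index $s$, chosen with probability proportional to its term in (14) at size $n$. For $m\le2n$ we have $N_m\le5n$. So (15) gives
$$C^{g+1}\ge\frac{f_g(2n;p)}{f_g(n;p)}\ge c\,\mathbb E\prod_{m=n+1}^{2n}\Big(1-\frac{\xi^2}{N_m^2}\Big)^{-1}\ge c\,\mathbb Ee^{\xi^2/(25n)}.$$
It follows that $\mathbb E(\xi/n)^4\le C\delta^4$.

Again by (15), the ratio in the statement equals
$$\Big(\prod_{m=n-v+1}^n\theta_m\Big)\ \mathbb E\prod_{m=n-v+1}^n\Big(1-\frac{\xi^2}{N_m^2}\Big)_+.$$
The first factor is $1+v(\theta_n-1)+O(v^2/n^2)$. For $x_i\ge0$, we have $|\prod(1-x_i)_+-1+\sum x_i|\le(\sum x_i)^2$. So the second factor is $1-v\,\mathbb E\xi^2/N_n^2+O(v^2\delta^4)$.

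This proves the claim for $v\delta^2\le1$, with $\kappa_p=\mathbb E\xi^2/N_n^2-\theta_n+1$. For $v\delta^2>1$, the claim holds because the ratio is bounded. ∎

By Lemma 6(a), Lemma 7 applies to $p=1$. Put $\kappa=\kappa_1$. Taking $v=1$ at sizes larger than $n$, and using (16) at smaller sizes, we obtain
$$a_g(m)\le Ca_g(n)\qquad\text{for }n/8\le m\le n+2L.\tag{18}$$

## 5. Dependence on the boundary length

The topological terms in Tutte's equation will be controlled by
$$\Theta_g(n)=n\,a_{g-1}(n)+\sum_{j=1}^g\sum_{k\le n/2}a_j(k)\,a_{g-j}(n-k).$$

**Lemma 8.** $\Theta_g(n)\le C\delta^3a_g(n)$.

*Proof.* We may assume $g\ge1$. In our normalisation, the Carrell–Chapuy recurrence [CC, Theorem 1] reads
$$\begin{aligned}(n+3)a_g(n+2)={}&\frac{2n+3}3a_g(n+1)+\frac{(n+1)(2n+1)(2n+3)}{144}a_{g-1}(n)\\&+\frac1{48}\sum_{j=0}^g\sum_{k=0}^n(2k+1)(2n-2k+1)\,a_j(k)\,a_{g-j}(n-k).\end{aligned}$$
By Lemma 7, the left side minus the first term on the right is $\frac n3a_g(n)(1+O(\delta^2))$. By the same lemma, the terms with $j=0$, $k<n/2$ and their mirror images contribute at least
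$$\frac n{12}a_g(n)\sum_{k<n/2}(2k+1)a_0(k)(1-C\delta^2k)_+\ge\frac n3a_g(n)(1-C'\delta).$$
All other terms are nonnegative. Therefore
$$n^2a_{g-1}(n)+\sum_{j=1}^g\sum_{k\le n/2}k\,a_j(k)\,a_{g-j}(n-k)\le C\delta\,a_g(n).\tag{19}$$
Since $1/n\le\delta^2$, this bounds the first term of $\Theta_g(n)$ and all terms with $k\ge\delta^{-2}$.

For the other terms, apply (19) in genera $g,g-1,\dots,g-j+1$ and use (16). This gives $a_{g-j}(n-k)\le(C\delta/n^2)^ja_g(n)$. By Lemma 6(b), the terms with $k<\delta^{-2}$ therefore sum to at most
$$a_g(n)\sum_{j=1}^gC^j\delta^{3-5j}\Big(\frac\delta{n^2}\Big)^j=\delta^3a_g(n)\sum_{j=1}^g\Big(\frac C{(g+1)^2}\Big)^j.$$
The last sum is bounded uniformly in $g$. ∎

**Lemma 9.** Let $\mathbf 1$ be the vector of $b$ ones.

(a) If $(h,b)\ne(0,1)$, then $f_h(m;\mathbf 1)\ge\mathbb Ef_h(m-\sum_iU_{p_i};\mathbf p)$, where the $U_{p_i}$ are independent.

(b) If $h\le g$, $m\ge n/8$ and all $p_i\delta\le\eta$, then $f_h(m;\mathbf p)\le Cf_h(m+bL;\mathbf 1)$.

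*Proof.* (a) Delete the root edge of the first boundary. Keep only the cases where a quadrangle is removed, or where a planar component containing no other boundary splits off on the left or on the right. These cases are disjoint because $(h,b)\ne(0,1)$.

Comparison with (6) shows that $f_h(m-V_t;P_t,\dots)$ is a nonnegative supermartingale. Stop it at $\sigma_{p_1}$. If there is a second boundary, repeat the argument for it.

(b) By Lemma 4(a), $\mathbb P(U_{p_i}\le L)\ge1/2$ when $\eta$ is small. Apply (a) at size $m+bL$, and then (16). For $(h,b)=(0,1)$, use (3) instead. ∎

**Proposition 10.** If $p\delta\le\eta$ and $0\le v\le n/2$, then
$$\frac{f_g(n-v;p)}{a_g(n)}=1+\kappa\,(\psi(p)-v)+O\big(p^3\delta^3+pv\delta^3+\varphi(v\delta^2)\big).$$

*Proof.* By Lemma 9(b) and (18),
$$f_g(m;q)\le Ca_g(n)\qquad\text{for }n/8\le m\le n,\ q\le p.\tag{20}$$

**Step 1: the source term.** Let $3n/4\le m\le n$ and $q\le p$. Divide (2) by $12^mH_q$. Collect the first term, the product terms with $j=0$, $k<m/2$, and their mirror images. By (6), this gives
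$$f_g(m;q)=\mathbb E_q\big[f_g(m-V_1;P_1);\,V_1<m/2\big]+S(m,q),\tag{21}$$
where $S(m,q)$ is nonnegative and at most
$$\sum_{\substack{p_1+p_2=q-1\\p_1,p_2\ge1}}\frac{H_{p_1}H_{p_2}}{H_q}\Big[f_{g-1}(m;p_1,p_2)+2\sum_{j\ge1}\sum_{k\le m/2}f_j(k;p_1)f_{g-j}(m-k;p_2)+f_0(\tfrac m2;p_1)f_g(\tfrac m2;p_2)\Big].$$

The last term in the bracket occurs only for even $m$. It is at most $Cn^{-5/2}a_g(n)$ by (3) and (20). The first term is at most $Cn\,a_{g-1}(m+2L)$ by Lemma 9(b).

For the middle term, Lemma 9(b) and (16) give
$$f_{g-j}(m-k;p_2)\le Ca_{g-j}(m+2L-k-u)\qquad\text{for every }0\le u\le L.$$
Average this over $u=U_{p_1}$ conditioned on $U_{p_1}\le L$. Then put $k'=k+u$ and apply Lemma 9(a):
$$\sum_{k\le m/2}f_j(k;p_1)f_{g-j}(m-k;p_2)\le C\sum_{k'\le m/2+L}a_j(k')\,a_{g-j}(m+2L-k').$$
So the first two terms in the bracket total at most $C\Theta_g(m+2L)$. By Lemma 8, (18) and (1),
$$0\le S(m,q)\le Cq^{3/2}\delta^3a_g(n).\tag{22}$$

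**Step 2: iteration.** Iterate (21), starting from $(m,q)=(n,1)$, until $P_t=p$ or $V_t>n/4$. The iteration is finite, because the number of remaining edges $2(n-V_t)+P_t$ decreases at each step.

By (22) and Lemma 4(a), the source terms contribute $O(p^3\delta^3)a_g(n)$. A trajectory that survives the truncation in (21) and stops with $V_t>n/4$ has $n-V_t\ge3n/8$. By (20), such trajectories contribute at most
$$Ca_g(n)\,\mathbb P(U_p>n/4)\le Cp^3\delta^3a_g(n).$$
Trajectories with $U_p\le n/4$ are never truncated. Hence
$$\mathbb E\big[f_g(n-U_p;p);\,U_p\le n/4\big]=a_g(n)\big(1+O(p^3\delta^3)\big).\tag{23}$$

**Step 3: removing the average.** For small $\eta$, (23) and (16) give $f_g(n;p)\ge ca_g(n)$. On the other hand, Lemma 9(b), (18) at size $2n$, and Lemma 6(a) give
$$f_g(2n;p)\le Ca_g(2n)\le C'^{\,g+1}a_g(n).$$
So Lemma 7 applies to $p$.

Integrating the tail bound in Lemma 4(a) gives $\mathbb E\varphi(\delta^2U_p)\le Cp^3\delta^3$. On the event $U_p>n/4$, we have $|1-\kappa_pU_p|\le C\varphi(\delta^2U_p)$. So the left side of (23) equals $f_g(n;p)\big(1-\kappa_p\psi(p)+O(p^3\delta^3)\big)$. Therefore
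$$f_g(n;p)/a_g(n)=1+\kappa_p\psi(p)+O(p^3\delta^3).\tag{24}$$

In particular, this ratio is $1+O(p^2\delta^2)$. After decreasing $\eta$, the same holds at size $n-d$, where $d=\lceil p/\delta\rceil\le n/2$. Thus
$$\frac{f_g(n-d;p)}{f_g(n;p)}=\frac{a_g(n-d)}{a_g(n)}+O(p^2\delta^2).$$
Applying Lemma 7 to both sides gives $(\kappa_p-\kappa)d=O(p^2\delta^2)$, so $\kappa_p=\kappa+O(p\delta^3)$. Multiplying (24) by the expansion in Lemma 7 finishes the proof. ∎

## 6. Proofs of Theorem 1 and Corollary 3

We first identify $\psi$. Take $g=0$, fix $p$, and let $n\to\infty$. By (3),
$$\kappa=-\frac5{2n}+O(n^{-2}),\qquad\frac{f_0(n;p)}{a_0(n)}=1-\frac{(p-1)(p+8)}{4n}+o(n^{-1}).$$
Proposition 10 therefore gives $\psi(p)=(p-1)(p+8)/10$.

Write $P,V,M$ for the values at time $\tau_{R+1}$. The measure in Theorem 1 is then $\nu^R=\frac52\mathbb E[M;B_R(Q_\infty)\in\cdot\,]$. By (12), $\|\nu^R\|\le CR^4$. This makes the expansion trivial when $\delta>\eta$, so assume $\delta\le\eta$.

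**The expansion in terms of $\kappa$.** Put
$$\Lambda=\mathbf 1\{P\delta\le\eta,\ V<n/2\}\,\frac{f_g(n-V;P)}{a_g(n)}.$$
Then
$$|\Lambda-1-\kappa M|\le C\big(P^3\delta^3+PV\delta^3+\varphi(V\delta^2)\big).$$
On the event in the indicator, this is Proposition 10. Off that event, $P^3\delta^3+\varphi(V\delta^2)$ is bounded below, and hence dominates $1+\delta^2P^2+\delta^2V$ up to a constant. By Lemma 4(b), (12) and Hölder's inequality,
$$\mathbb E|\Lambda-1-\kappa M|\le CR^6\delta^3.$$

For distinct values $K$ of $e_{\tau_{R+1}}$ with fewer than $n/2$ quadrangles, the events $K\subset Q_{n,g}$ are disjoint. Indeed, on such an event, $K$ is recovered by exploring $Q_{n,g}$ and always filling in the side with fewer faces.

By (7), it follows that $\mu^R_{n,g}-\mathbb E[\Lambda;B_R(Q_\infty)\in\cdot\,]$ is a nonnegative measure. Its mass is $1-\mathbb E\Lambda$, which is $O(R^6\delta^3)$ because $\mathbb EM=0$. Thus
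$$\big\|\mu^R_{n,g}-\mu^R_\infty-\tfrac25\kappa\,\nu^R\big\|\le CR^6\delta^3.\tag{25}$$

**Identification of $\kappa$.** Let $\deg$ be the degree of the root vertex. Invariance under rerooting and Euler's formula give
$$\mu^1_{n,g}(1/\deg)=\frac{n+2-2g}{4n},\qquad\mu^1_\infty(1/\deg)=\frac14.\tag{26}$$
By (25),
$$\frac{1-g}{2n}=\frac25\kappa\,\nu^1(1/\deg)+O(\delta^3).$$
The case $g=0$, $n\to\infty$ shows that $\nu^1(1/\deg)=-1/2$. So in every genus,
$$\kappa=\frac{5(g-1)}{2n}+O(\delta^3).\tag{27}$$
Substituting this into (25) proves the expansion.

**The lower bound on $\|\nu^R\|$.** By optional stopping, $\nu^1$ is the image of $\nu^R$ under restriction. Hence $\|\nu^R\|\ge1/2$, which handles bounded $R$.

For large $R$, let $r=\lfloor R/A\rfloor$. The events $\{e_{\tau_r}=K\}$ with $\operatorname{rad}K<R$ are disjoint and determined by $B_R(Q_\infty)$. By optional stopping, Lemma 5, (12) and Hölder's inequality,
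$$\|\nu^R\|\ge\mathbb E\big[|M_{\tau_r}|;\ \operatorname{rad}e_{\tau_r}<R\big]\ge cr^4-CA^{-3/2}r^4.$$
Fixing $A$ large completes the proof of Theorem 1. ∎

**Proof of Corollary 3.** Removing a pendant root edge shows that
$$\mu^1_{n,g}(\deg=1)=|\mathcal Q_{n-1,g}|/|\mathcal Q_{n,g}|.\tag{28}$$
So (a) is trivial for $\delta>\eta$. For $\delta\le\eta$, it follows from (27) and Lemma 7 with $v=1$.

For (b), Theorem 1 couples the balls of radius $\lceil Ak_n\rceil$ in $Q_{n,g_n}$ and $Q_\infty$ with probability tending to one, for every fixed $A$. The rescaled UIPQ converges to the Brownian plane by [CL, Theorem 2]. ∎

## 7. Proof of Theorem 2

Let $D_R=\|\mu^R_{n,g}-\mu^R_\infty\|$. It is nondecreasing in $R$ and at most $2$. For $g\ne1$ we have $|g-1|\asymp g+1$. So the upper bound follows from Theorem 1 in every genus.

### Lower bound for $g\neq1$

We must show that $D_R\ge c\min(1,R^4\delta^2)$. Theorem 1 gives this when $R^2\delta\le\varepsilon_0$, for a small constant $\varepsilon_0$. If $\delta\le\varepsilon_0<R^2\delta$, use the largest $R'$ with $R'^2\delta\le\varepsilon_0$ and monotonicity. If $\delta>\varepsilon_0$, then (26) gives $D_1\ge|g-1|/(2n)\ge c$.

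### Lower bound for the torus

Here the first-order term vanishes, so we compute the next one. The planar two-boundary formula [CF], with both roots white, is
$$\sum_mw_0(m;p_1,p_2)x^m=\frac{p_1p_2}{2(p_1+p_2)}\binom{2p_1}{p_1}\binom{2p_2}{p_2}T^{p_1+p_2}.$$
Its sum against $y^{p_1+p_2}$ is $T^2y^2/Y^2$, where $Y=1-4Ty$.

Let $F=\sum w_1(m;p)x^my^p$ and $F_1=[y]F$. Equations (2) and (4) give
$$(1-2xT-x/y)\sqrt Y\,F=T^2y^3/Y^2-xF_1.$$
Writing $F=y\,\Pi\,Y^{-5/2}$, this becomes
$$\Big(\rho-\frac{2+\rho}3Y\Big)\Pi=\frac{(1-Y)^3}{16}-4xTF_1Y^2.$$
The series $F$ is analytic near $(0,0)$. So for small $x$, the right side vanishes at the zero of the linear factor on the left. Thus $\Pi$ is a quadratic polynomial in $Y$. Comparing the coefficients of $Y^0$, $Y^1$ and $Y^3$ yields
$$\Pi=\frac1{16\rho}+\frac{1-4\rho}{24\rho^2}\,Y+\frac3{16(2+\rho)}\,Y^2.$$
Extract the coefficient of $y^p$ and put $z=12x$, so that $\rho=\sqrt{1-z}$:
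$$24\sum_mf_1(m;p)z^m=(1+\rho)^{1-p}\Big[\frac1{\rho^2}+\frac{p-7/2}\rho+\frac9{2(2p-1)(2+\rho)}\Big].$$

On the domain $\{|z|<2\}\setminus[1,2)$ we have $\operatorname{Re}\rho\ge0$. There, the Taylor remainder of order $i$ of $(1+\rho)^{1-p}$ is $O(p^i|\rho|^i)$ for $i\le4$. So, uniformly in $p$, the right side equals
$$\rho^{-2}-\tfrac52\rho^{-1}+\alpha_p+\beta_p\rho+O(p^4|\rho|^2),$$
where $\alpha_p,\beta_p$ depend only on $p$, and
$$\beta_p=\Big(p-\frac72\Big)\binom p2-\binom{p+1}3+O(1)=\frac{p^3}3+O(p^2).$$
The transfer theorem [FO] turns an error $O(|1-z|)$ on this domain into an error $O(m^{-2})$ in the coefficients. Hence
$$24f_1(m;p)=1-\frac52\,4^{-m}\binom{2m}m-\frac{\beta_p}{2\sqrt\pi}\,m^{-3/2}+O(p^4m^{-2}).\tag{29}$$

By Lemmas 4 and 5 and the Paley–Zygmund inequality, there is an integer $A$ such that, for all large $r$, the event
$$\mathcal E_r=\{r^2/A\le P_{\tau_r}\le Ar^2,\quad V_{\tau_r}\le Ar^4,\quad\operatorname{rad}e_{\tau_r}<Ar\}$$
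has probability at least $1/A$.

Let $r_0\le r\le c_0n^{1/4}$, with $r_0$ large and $c_0$ small. Since $4^{-m}\binom{2m}m$ decreases in $m$, (29) shows that on $\mathcal E_r$,
$$f_1(n-V_{\tau_r};P_{\tau_r})/a_1(n)\le1-cr^6n^{-3/2}.$$
Consider the event that $K\subset Q$ for some value $K$ taken by $e_{\tau_r}$ on $\mathcal E_r$. It is determined by $B_{Ar}(Q)$. For $Q_\infty$, it has probability $\mathbb P(\mathcal E_r)$. For $Q_{n,1}$, by (7) and a union bound, it has probability at most $(1-cr^6n^{-3/2})\,\mathbb P(\mathcal E_r)$. Hence $D_{Ar}\ge c'r^6n^{-3/2}$.

By monotonicity in $R$, this proves the lower bound whenever both $R$ and $n$ exceed a constant.

For bounded $R$ and large $n$, (29) gives $1-a_1(n-1)/a_1(n)\asymp n^{-3/2}$. By (28) and $\mu^1_\infty(\deg=1)=1/12$, we get $D_1\ge cn^{-3/2}$. For the finitely many remaining $n$, we have $D_1>0$, because the root degree of the UIPQ is unbounded. ∎

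## References

[AS] O. Angel, O. Schramm, *Uniform infinite planar triangulations*, Comm. Math. Phys. 241 (2003).

[BDG] J. Bouttier, P. Di Francesco, E. Guitter, *Planar maps as labeled mobiles*, Electron. J. Combin. 11 (2004).

[BG] J. Bouttier, E. Guitter, *Distance statistics in quadrangulations with a boundary, or with a self-avoiding loop*, J. Phys. A 42 (2009).

[Bu] T. Budd, *The peeling process of infinite Boltzmann planar maps*, Electron. J. Combin. 23 (2016).

[Bz] T. Budzinski, *Multi-ended Markovian triangulations and robust convergence to the UIPT*, arXiv:2110.15185.

[BL1] T. Budzinski, B. Louf, *Local limits of uniform triangulations in high genus*, arXiv:1902.00492.

[BL2] T. Budzinski, B. Louf, *Local limits of bipartite maps with prescribed face degrees in high genus*, arXiv:2012.05813.

[CC] S. Carrell, G. Chapuy, *Simple recurrence formulas to count maps on orientable surfaces*, arXiv:1402.6300.

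[Ch] G. Chapuy, *Asymptotic enumeration of constellations and related families of maps on orientable surfaces*, Combin. Probab. Comput. 18 (2009).

[CMS] G. Chapuy, M. Marcus, G. Schaeffer, *A bijection for rooted maps on orientable surfaces*, arXiv:0712.3649.

[CD] P. Chassaing, B. Durhuus, *Local limit of labeled trees and expected volume growth in a random quadrangulation*, Ann. Probab. 34 (2006).

[CS] P. Chassaing, G. Schaeffer, *Random planar lattices and integrated superBrownian excursion*, Probab. Theory Related Fields 128 (2004).

[CF] G. Collet, É. Fusy, *A simple formula for the series of bipartite and quasi-bipartite maps with boundaries*, Proc. FPSAC 2012.

[Cu] N. Curien, *Peeling Random Planar Maps*, Lecture Notes in Math. 2335, Springer.

[CL] N. Curien, J.-F. Le Gall, *The Brownian plane*, arXiv:1204.5921.

[FO] P. Flajolet, A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. 3 (1990).

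[K] M. Krikun, *Local structure of random quadrangulations*, arXiv:math/0512304.

[Li] T. Lions, *Local limits of uniform triangulations with boundaries in high genus*, arXiv:2603.05491.

[Lo] B. Louf, *Planarity and non-separating cycles in uniform high genus quadrangulations*, arXiv:2012.06512.

[Me] L. Ménard, *The two uniform infinite quadrangulations of the plane have the same law*, Ann. Inst. H. Poincaré Probab. Statist. 46 (2010).
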